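\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ss}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\lam}{\boldsymbol{\lambda}}
\DeclareMathOperator{\sid}{Sid}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Projection and Sidon constants on the Boolean cube]
{Short proofs for projection and Sidon constants\\ in Boolean cube function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Galicer, Mansilla, Masty{\l}o and Muro proved that the projection constant of the space of $d$-homogeneous functions on $\{-1,+1\}^N$, divided by $N^{d/2}$, converges to the Gaussian $L_1$-norm of $h_d/d!$, where $h_d$ is the $d$-th Hermite polynomial. The same limit holds for functions of degree at most $d$. We deduce this theorem from the central limit theorem and one application of Pythagoras' theorem on the cube. No recurrence, induction on the degree, or asymptotic formula for orthogonal polynomials is needed. We also give a short proof of their estimate of Sidon constants by projection constants, in a stronger form.
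\end{abstract}

\subjclass[2020]{Primary: 06E30; 46B07. Secondary: 43A46; 60F05}
\keywords{Projection constants, Sidon constants, Boolean cube, Hermite polynomials.}
\maketitle

\section{Introduction}

This note deals with two invariants of spaces of real functions on the Boolean cube $\{-1,+1\}^N$. For a family $\Ss$ of subsets of $[N]=\{1,\dots,N\}$, let $\Bb^N_\Ss$ be the span of the Walsh functions
\[
\chi_S(x)=\prod_{i\in S}x_i,\qquad S\in\Ss,
\]
under the supremum norm. The families $\{S:|S|=d\}$ and $\{S:|S|\le d\}$ give the spaces $\Bb^N_{=d}$ and $\Bb^N_{\le d}$. The projection constant $\lam(X)$ of a finite dimensional space $X$ is the infimum of all $c>0$ such that every Banach space containing $X$ isometrically admits a projection onto $X$ of norm at most $c$.

Our main purpose is a simple proof of the limit theorem of Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite[Theorem~4.1]{DGMMM}: for each $d\in\NN$,
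\begin{equation}\label{main}
\lim_{N\to\infty}\frac{\lam(\Bb^N_{=d})}{N^{d/2}}
=\lim_{N\to\infty}\frac{\lam(\Bb^N_{\le d})}{N^{d/2}}
=\frac1{\sqrt{2\pi}}\int_\RR\frac{|h_d(t)|}{d!}\,e^{-t^2/2}\,dt.
\end{equation}

By the averaging method of Rudin \cite{Rudin}, $\lam(\Bb^N_{=d})$ is the $L_1$-norm of the kernel $\sum_{|S|=d}\chi_S$. The work lies in comparing this kernel with a Hermite polynomial of $(x_1+\dots+x_N)/\sqrt N$, so that the central limit theorem can be applied. In \cite{DGMMM} this is done twice: by a decomposition of multi-indices followed by an induction on $d$, and by quoting an identity of Beckner \cite{Beckner}. The later paper \cite{Hamming}, which covers all Hamming schemes, identifies the kernel with a Krawtchouk polynomial and uses the convergence of these polynomials to Hermite polynomials (see also \cite[\S 2.82]{Szego}). The limit law of the kernel is classical in probability \cite{MoriSzekely,RubinVitale}, and Hoskins and Steinerberger \cite{HS} give an inductive approach based on Newton's identities.

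The point of our proof is that the lower order terms in this comparison never have to be computed. The normalized kernel is the top homogeneous part of the Hermite expression, and hence an orthogonal projection of it. Their $L_2$-norms have the same limit, so their distance tends to zero. All that this uses about $h_d$ is its leading coefficient and its norm. The resulting Theorem~\ref{limit} treats both limits in \eqref{main} at once, and allows any $o(N^d)$ sets to be added to or removed from the spectrum.

The closest earlier argument we know is due to Defant and Masty{\l}o \cite[Proposition~2.7]{DM}. They apply Pythagoras' theorem to the multivariate Hermite expansion in Gaussian space, where the Hermite expression has exactly the right norm. The passage to Rademacher variables is then a separate step. Here we apply Pythagoras' theorem on the cube itself, and let the central limit theorem supply the norm. This removes both the expansion and the transfer.

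The second invariant is the Sidon constant $\sid(\Bb^N_\Ss)$, the least $C$ for which
\[
\sum_{S\in\Ss}|a_S|\le C\Big\|\sum_{S\in\Ss}a_S\chi_S\Big\|_\infty
\]
holds for all real coefficients. The other principal result of \cite{DGMMM}, their Theorems~5.1 and~5.2, bounds it by a projection constant in one degree less. In particular, $\sid(\Bb^N_{=d})\le C^d\lam(\Bb^N_{=d-1})$ with a universal $C$. Their proof passes through Gordon--Lewis constants, polarization and tensor products. In Theorem~\ref{sidon} we obtain these bounds directly from the classical inequalities of Markov and Bonami. The constants are smaller, and the norms of coefficient projections which occur in \cite[Theorem~5.2]{DGMMM} disappear. The intermediate results of \cite{DGMMM} on Gordon--Lewis constants are neither used nor reproved.

\section{Preliminaries}

All spaces are real, and everything in this section is standard.

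\subsection{Functions on Boolean cubes}
We write $\Bb^N$ for the space of all real functions on $\{-1,+1\}^N$ with the supremum norm. Expectations and $L_p$-norms on the cube refer to the uniform probability. The Walsh functions form an orthonormal basis of $L_2$, so that $f=\sum_S\widehat f(S)\chi_S$ with $\widehat f(S)=\EE[f\chi_S]$. A function $f$ has degree at most $d$ if $\widehat f(S)=0$ for $|S|>d$.

\subsection{Hermite polynomials}
Throughout, $Z$ is a standard Gaussian variable. The Hermite polynomial
\[
h_d(t)=(-1)^de^{t^2/2}\big(e^{-t^2/2}\big)^{(d)}
\]
is monic of degree $d$, and $d$ integrations by parts give
\begin{equation}\label{norm}
\EE\big[h_d(Z)^2\big]=\EE\big[h_d^{(d)}(Z)\big]=d!\,.
\end{equation}

\subsection{The central limit theorem}
Put $Z_N(x)=(x_1+\dots+x_N)/\sqrt N$. The de Moivre--Laplace theorem says that
\begin{equation}\label{clt}
\lim_{N\to\infty}\EE\,\varphi(Z_N)=\EE\,\varphi(Z)
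\end{equation}
for each bounded continuous $\varphi\colon\RR\to\RR$. This remains true for continuous $\varphi$ of polynomial growth. Indeed, given $\varepsilon>0$, truncating $\varphi$ gives a bounded continuous $\psi$ with $|\varphi-\psi|\le\varepsilon\cosh$ on $\RR$. Replacing $\varphi$ by $\psi$ changes each expectation in \eqref{clt} by at most $\varepsilon\sqrt e$, because
\[
\EE\cosh Z_N=\big(\cosh N^{-1/2}\big)^N\le\sqrt e=\EE\cosh Z.
\]

\section{Integral formula}

The following formula is \cite[Theorem~3.1]{DGMMM}. We include a proof, which is Rudin's averaging argument \cite{Rudin} applied to a single function.

\begin{theorem}\label{integral}
Every family $\Ss$ of subsets of $[N]$ satisfies
\[
\lam(\Bb^N_\Ss)=\Big\|\sum_{S\in\Ss}\chi_S\Big\|_1.
\]
\end{theorem}

\begin{proof}
Let $k=\sum_{S\in\Ss}\chi_S$. Convolution with $k$ projects $\Bb^N$ onto $\Bb^N_\Ss$ and has norm at most $\|k\|_1$. If $Y$ contains $\Bb^N_\Ss$ isometrically, then Hahn--Banach extensions of the point evaluations define a contraction $Y\to\Bb^N$ which fixes $\Bb^N_\Ss$. Composing the two maps gives $\lam(\Bb^N_\Ss)\le\|k\|_1$.

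Conversely, let $P$ be any projection of $\Bb^N$ onto $\Bb^N_\Ss$. Then $\widehat{P\chi_S}(S)$ equals $1$ for $S\in\Ss$ and $0$ otherwise. Let $g=\sign k$. Its translates $g_y=\sum_S\widehat g(S)\chi_S(y)\chi_S$, $y\in\{-1,+1\}^N$, have supremum norm at most $1$. Hence
\[
\|P\|\ge\EE_y\big[(Pg_y)(y)\big]
=\sum_{S\subset[N]}\widehat g(S)\,\widehat{P\chi_S}(S)
=\sum_{S\in\Ss}\widehat g(S)=\EE[gk]=\|k\|_1.\qedhere
\]
\end{proof}

\section{The Hermite limit}

We come to the main theorem.

\begin{theorem}\label{limit}
Fix $d\in\NN$. For $N\ge d$ let $\Ss_N$ be a family of subsets of $[N]$ whose symmetric difference with $\{S\subset[N]:|S|=d\}$ has $m_N=o(N^d)$ members. Then
\[
\lim_{N\to\infty}\frac{\lam(\Bb^N_{\Ss_N})}{N^{d/2}}=\frac{\EE|h_d(Z)|}{d!}.
\]
In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
Consider on $\{-1,+1\}^N$ the functions
\[
K_N=\frac1{N^{d/2}}\sum_{|S|=d}\chi_S
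\qquad\text{and}\qquad
H_N=\frac{h_d(Z_N)}{d!}.
\]
When $(x_1+\dots+x_N)^d$ is multiplied out, each product of $d$ distinct variables occurs $d!$ times, and every other term involves fewer than $d$ variables. Since $h_d$ is monic, $H_N-K_N$ has degree at most $d-1$, and so it is orthogonal to $K_N$. By Pythagoras' theorem, \eqref{clt} for $\varphi=h_d^2$, and \eqref{norm},
\begin{equation}\label{pyth}
\|H_N-K_N\|_2^2
=\frac{\EE\big[h_d(Z_N)^2\big]}{(d!)^2}-\frac1{N^d}\binom Nd
\longrightarrow\frac1{d!}-\frac1{d!}=0.
\end{equation}
By orthonormality, $N^{-d/2}\sum_{S\in\Ss_N}\chi_S$ has $L_2$-distance $(m_N/N^d)^{1/2}$ from $K_N$. Thus Theorem~\ref{integral} and $\|\cdot\|_1\le\|\cdot\|_2$ give
\[
\bigg|\frac{\lam(\Bb^N_{\Ss_N})}{N^{d/2}}-\|H_N\|_1\bigg|
\le\Big(\frac{m_N}{N^d}\Big)^{1/2}+\|K_N-H_N\|_2\longrightarrow0,
\]
while $\|H_N\|_1\to\EE|h_d(Z)|/d!$ by \eqref{clt} for $\varphi=|h_d|$. Finally, $m_N=0$ for $\Bb^N_{=d}$, and $m_N=\sum_{k<d}\binom Nk\le dN^{d-1}$ for $\Bb^N_{\le d}$.
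\end{proof}

In \cite[Theorem~4.1]{DGMMM} the limit is first written as $\EE|P_d(Z)|$, where $P_0=1$ and
\[
P_d(t)=\frac{t^d}{d!}-\sum_{k=1}^{\lfloor d/2\rfloor}\frac{P_{d-2k}(t)}{k!\,2^k}.
\]
As noted there, this is the same statement, because $P_d=h_d/d!$. To check this, expand $e^{-(t-s)^2/2}$ in powers of $s$ to get $e^{st}=e^{s^2/2}\sum_{n\ge0}h_n(t)s^n/n!$. Comparing the coefficients of $s^d$ shows that the polynomials $h_d/d!$ satisfy the recursion above.

Since $\dim\Bb^N_{\Ss_N}=|\Ss_N|=(1+o(1))N^d/d!$, the theorem may also be normalized by the dimension.

\begin{corollary}
For the families in Theorem~\ref{limit},
\[
\lim_{N\to\infty}\frac{\lam(\Bb^N_{\Ss_N})}{\sqrt{\dim\Bb^N_{\Ss_N}}}
=\frac{\EE|h_d(Z)|}{\sqrt{d!}}.
\]
\end{corollary}

\section{Sidon vs projection constants}

Following \cite{DGMMM}, put
\[
\Ss^\flat=\big\{S\setminus\{i\}:S\in\Ss,\ i\in S\big\}
\qquad\text{and}\qquad
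\Ss_{=k}=\{S\in\Ss:|S|=k\}.
\]

\begin{theorem}\label{sidon}
Let $1\le d\le N$, and let $\Ss$ be a family of subsets of $[N]$ with at least one nonempty member. If all members have cardinality $d$, then
\begin{equation}\label{sid1}
\sid(\Bb^N_\Ss)\le 2d\,9^{d-1}\,\lam(\Bb^N_{\Ss^\flat}).
\end{equation}
If all members have cardinality at most $d$, then
\begin{equation}\label{sid2}
\sid(\Bb^N_\Ss)\le d^2\,9^{d}\max_{1\le k\le d}\lam\big(\Bb^N_{(\Ss_{=k})^\flat}\big).
\end{equation}
In particular,
\[
\sid(\Bb^N_{=d})\le2d\,9^{d-1}\lam(\Bb^N_{=d-1}),
\qquad
\sid(\Bb^N_{\le d})\le d^2\,9^d\max_{1\le k\le d}\lam(\Bb^N_{=k-1}).
\]
\end{theorem}

This contains \cite[Theorems~5.1 and~5.2]{DGMMM}. The bounds given there for the two constants exceed $d\,12^d$ and $d^2\,77^d$, respectively. For general $\Ss$ they are further multiplied by the norm of a nonzero projection, which is at least $1$.

The proof rests on two known lemmas, whose short proofs we recall.

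\subsection{Comparing norms}
The first is the usual consequence of Bonami's inequality \cite{Bonami}; see \cite[Chapter~9]{ODonnell}.

\begin{lemma}\label{bonami}
If $g\in\Bb^N$ has degree at most $m$, then $\|g\|_2\le3^m\|g\|_1$.
\end{lemma}

\begin{proof}
We show $\EE g^4\le9^m(\EE g^2)^2$ by induction on $N$. This is trivial if $N=0$ or $m=0$. Otherwise write $g=u+x_Nv$, where $u$ and $v$ do not depend on $x_N$ and have degree at most $m$ and $m-1$, respectively. With $a=\EE u^2$ and $b=\EE v^2$, the inductive hypothesis and the Cauchy--Schwarz inequality give
\begin{align*}
\EE g^4&=\EE u^4+6\,\EE[u^2v^2]+\EE v^4\\
&\le9^ma^2+2\cdot9^mab+9^{m-1}b^2\le9^m(a+b)^2=9^m(\EE g^2)^2.
\end{align*}
Now apply H\"older's inequality in the form $(\EE g^2)^3\le(\EE|g|)^2\,\EE g^4$.
\end{proof}

\subsection{Summing derivatives}
For $f\in\Bb^N$ and $i\in[N]$ let
\[
D_if=\sum_{S\ni i}\widehat f(S)\chi_{S\setminus\{i\}}.
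\]
The next estimate is due to Filmus, Hatami, Keller and Lifshitz \cite{FHKL}, who obtain it even without the factor $2$; see also the earlier work \cite{BB}. We use Markov's inequality \cite[Section~5.1]{BE}: every real polynomial $p$ in one variable of degree at most $d$ satisfies $|p'(1)|\le d^2\max_{[-1,1]}|p|$.

\begin{lemma}\label{markov}
If $f\in\Bb^N$ has degree at most $d$, then for all $x\in\{-1,+1\}^N$
\[
\sum_{i=1}^N|D_if(x)|\le2d^2\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
The Walsh expansion extends $f$ to a function on $[-1,1]^N$ which is affine in each variable, and therefore bounded in modulus by $\|f\|_\infty$. Given $A\subset[N]$, evaluate it at the point obtained from $x$ by multiplying the coordinates in $A$ by $t\in[-1,1]$. The result is the polynomial $p(t)=\sum_S\widehat f(S)\chi_S(x)t^{|S\cap A|}$, so
\[
\Big|\sum_{i\in A}x_iD_if(x)\Big|=|p'(1)|\le d^2\|f\|_\infty.
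\]
Apply this to $A=\{i:x_iD_if(x)\ge0\}$ and to its complement, and add.
\end{proof}

\subsection{Summing coefficients}
The two lemmas are combined as in Littlewood's mixed norm argument \cite{Littlewood}. For related uses of hypercontractivity, see \cite{DFOOS} on the polytorus and \cite{FHKL} on the cube.

\begin{proof}[Proof of Theorem~\ref{sidon}]
Let $f\in\Bb^N_\Ss$. Each $D_if$ lies in $\Bb^N_{\Ss^\flat}$ and has degree at most $d-1$. By the Cauchy--Schwarz inequality and Lemmas~\ref{bonami} and~\ref{markov},
\begin{equation}\label{chain}
\begin{split}
\sum_{S\in\Ss}|S|\,|\widehat f(S)|
&=\sum_{i=1}^N\sum_{T\in\Ss^\flat}|\widehat{D_if}(T)|
\le|\Ss^\flat|^{1/2}\sum_{i=1}^N\|D_if\|_2\\
&\le3^{d-1}|\Ss^\flat|^{1/2}\,\EE\sum_{i=1}^N|D_if|
\le2d^2\,3^{d-1}|\Ss^\flat|^{1/2}\|f\|_\infty.
\end{split}
\end{equation}
Moreover, Lemma~\ref{bonami} and Theorem~\ref{integral} give, for $1\le k\le d$,
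\begin{equation}\label{size}
|(\Ss_{=k})^\flat|^{1/2}
=\Big\|\sum_{T\in(\Ss_{=k})^\flat}\chi_T\Big\|_2
\le3^{k-1}\lam\big(\Bb^N_{(\Ss_{=k})^\flat}\big).
\end{equation}
If $\Ss=\Ss_{=d}$, divide \eqref{chain} by $d$ and insert \eqref{size} to obtain \eqref{sid1}.

In the general case, use $|\widehat f(\emptyset)|\le\|f\|_\infty$ and $|\Ss^\flat|\ge1$ to deduce from \eqref{chain} that
\[
\sid(\Bb^N_\Ss)\le1+2d^2\,3^{d-1}|\Ss^\flat|^{1/2}\le d^2\,3^d|\Ss^\flat|^{1/2}.
\]
If $M$ denotes the maximum in \eqref{sid2}, then by \eqref{size}
\[
|\Ss^\flat|=\sum_{k=1}^d|(\Ss_{=k})^\flat|\le\sum_{k=1}^d9^{k-1}M^2\le9^dM^2,
\]
and \eqref{sid2} follows.
\end{proof}

\end{document}
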